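# Existence and stability of undular bores in Benjamin-Bona-Mahony-like systems with nonlinear dispersion

Claude

*Autonomous unpublished manuscript*

We study viscous Benjamin-Bona-Mahony (BBM)-like equations with convective power $m\ge2$ and dispersive power $n\ge1$. For every viscosity and every speed $v>1$ there is exactly one positive bore advancing into the rest state. It is undular precisely when the viscosity lies below an explicit value $\eta_*$. Our main result is that the bore is nonlinearly asymptotically stable whenever $\eta\ge\eta_*/2$, for all $m$, $n$ and amplitudes. This includes undular bores for every $n\ge2$, where the dispersion degenerates ahead of the wave. Exponentially localized perturbations decay exponentially in time. We also construct global decaying solutions from localized data of any size.

## 1. INTRODUCTION

The Korteweg-de Vries (KdV) equation and its regularized counterpart, the BBM equation [1,2]

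$$u_t+u_x+uu_x-u_{xxt}=0,\tag{1}$$

describe long waves in which dispersion balances steepening. If the dispersion is nonlinear, solitary waves can have compact support [3]. Extending work of Mancas et al. [4], Saha, Talukdar, Das and Chatterjee [5] considered the viscous family

$$u_t+f(u)_x-g(u)_{xxt}=\eta u_{xx},\qquad f(u)=u+au^m,\tag{2}$$

with $g(u)=u^n$. They integrated the traveling wave equation numerically for $n=1,2$ and a few values of $m$. They reported undular bores, shock-like waves or decay, according to the parity of $m$. They did not ask whether solutions of (2) approach these waves.

We take $a,\eta>0$, integers $m\ge2$ and $n\ge1$, and

$$g(u)=|u|^{n-1}u.$$

This equals $u^n$ for odd $n$, and for all $n$ on nonnegative solutions. For even $n$, the equation with $u^n$ is linearly ill posed at negative constant states.

The stability theory of viscous dispersive fronts concerns linear dispersion. Bona and Schonbek [6] constructed the KdV-Burgers fronts, which are monotone when a dimensionless dispersion $\nu$ is at most $1/4$. Pego [7] proved stability in that case. Oscillatory fronts attract large perturbations for $\nu\in[0.2533,3.9]$, by the computer-assisted proof of Barker et al. [8]. Analytic proofs cover $\nu<1/2$ [9] and $\nu<5/2$ [10].

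For (2) with $m=2$, $n=1$, Cuesta and Hulshof [11] treated monotone fronts. Li and Stanislavova [12] recently proved attraction of large perturbations in that case, under two spectral hypotheses which they check numerically. These hypotheses require $\nu<4.096\ldots$ and a bound on the jump. The results in [8–10,12] all use a quadratic flux and linear dispersion. Traveling waves with a nonlinear third-order term were constructed for a porous-medium model in [13]. We know of no stability theorem for (2) with $n\ge2$.

For a speed $v>1$ put

$$\phi_-=\Big(\frac{v-1}{a}\Big)^{1/(m-1)},\qquad \eta_*=2\sqrt{n(m-1)\,v(v-1)\,\phi_-^{\,n-1}}.\tag{3}$$

We prove that the bore from $\phi_-$ to $0$ is asymptotically stable if $\eta\ge\eta_*/2$. The analogue of $\nu$ is $(\eta_*/2\eta)^2$, so our range is $\nu\le1$, four times the monotone range, for every $m$ and $n$.

There are two difficulties. The dissipation must be shown to dominate the oscillations of a profile that is not explicit, uniformly in the exponents. Also, for $n\ge2$ the operator acting on $u_t$ loses ellipticity at $u=0$, so standard Sobolev estimates do not close. We use the antiderivative method [7,14] and spatial weights [15], with three energies adapted to the degeneracy.

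In sec. 2 we classify the bounded traveling waves. In sec. 3 we prove the coercivity inequality, and in sec. 4 the stability theorem. In sec. 5 we treat localized data, and in sec. 6 we discuss the scope of the results. Throughout, $\|\cdot\|$ is the $L^2$ norm.

## 2. TRAVELING WAVES OF DISSIPATIVE BBM-LIKE SYSTEMS

Put $u=\phi(\xi)$, $\xi=x-vt$. Taking the constant of integration to be zero, as in [5], we get

$$v\,g(\phi)''-\eta\phi'+a\phi^m-(v-1)\phi=0.\tag{4}$$

**Theorem 1.** *Let $v>1$. Up to translation, the only nonconstant bounded continuous distributional solutions of (4) are a bore $\phi$ and, for odd $m$, its negative. The bore is smooth and positive, with $\phi(-\infty)=\phi_-$ and $\phi(+\infty)=0$. Its derivative decays exponentially at both ends, and*

$$|\phi'|+|\phi''|\le C\phi.\tag{5}$$

*It is strictly decreasing if $\eta\ge\eta_*$, and it crosses $\phi_-$ infinitely often if $\eta<\eta_*$. For $n\ge2$ we have $\phi\sim Ce^{-(v-1)\xi/\eta}$ as $\xi\to+\infty$.*

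For the proof set

$$k=m-1,\quad N=n+k,\quad \epsilon=\frac{2\eta}{\eta_*},\quad \ell^2=\frac{nv\phi_-^{n-1}}{k(v-1)},\quad s=-\frac\xi\ell,\quad \phi=\phi_-\Phi(s).$$

Then (4) becomes

$$p=\tfrac1n\,g(\Phi)_s,\qquad (p+\epsilon\Phi)_s=(\Phi-\Phi^m)/k.\tag{6}$$

**(i) Bounded solutions**

Let $\Phi$ be bounded, continuous and nonconstant. By (6), $g(\Phi)$ is $C^1$ and $p+\epsilon\Phi$ is Lipschitz. The mean value theorem on unit intervals shows that $p$ is bounded. Hence $\Phi$ and $p$ are uniformly continuous. Define

$$H=\tfrac12p^2+V(\Phi),\qquad V(\Phi)=\frac1k\int_0^\Phi|w|^{n-1}(w^m-w)\,dw.$$

Where $\Phi\ne0$ the solution is smooth, and

$$H_s=-\epsilon|\Phi|^{1-n}p^2.\tag{7}$$

Zeros of $\Phi$ with $p\ne0$ are isolated, and $H=0$ at all other zeros. So $H$ takes only countably many values on the zero set. It follows that $H$ is nonincreasing on $\mathbb R$. Indeed, if $H(s_1)<H(s_2)$ with $s_1<s_2$, choose an intermediate level outside those values. The last point of $(s_1,s_2)$ at that level contradicts (7).

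Since $H$ is bounded and $p=0$ almost everywhere on the zero set, (7) gives $p\in L^2$. Thus $p\to0$ at both ends. The level sets of $V$ are finite, so $\Phi$ has limits. By (6) they are roots of $\Phi^m=\Phi$.

Now $V(0)=0$, while $V$ has a single negative value at the nonzero roots, and $H$ is not constant. Therefore $\Phi(-\infty)=0$, $H\le0$, and $\Phi(+\infty)=1$ after a possible change of sign for odd $m$.

At a zero of $\Phi$ we have $H\ge0$. To its left $H$ must then vanish identically, and so must $\Phi$. Hence $\Phi>0$ exactly on an interval $(s_0,\infty)$ with $s_0\ge-\infty$, and $(\Phi,p)\to(0,0)$ as $s\downarrow s_0$.

**(ii) Existence, uniqueness and shape of the bore**

On this interval we use the change of variable $d\tau=\Phi^{1-n}ds$, familiar from density-dependent diffusion [16]. With dots for $\tau$-derivatives, $p=\dot\Phi$ and

$$\ddot\Phi+\epsilon\dot\Phi+r(\Phi)=0,\qquad r(\Phi)=(\Phi^N-\Phi^n)/k.\tag{8}$$

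The orbit tends to the origin as $\tau\to-\infty$. Every critical point with $0<\Phi<1$ would be a strict minimum, so $\Phi$ increases as long as it has not reached $1$. We call this the rising part. There $p$ is a positive function of $\Phi$ satisfying

$$pp'+\epsilon p=-r,\qquad p(0+)=0.\tag{9}$$

We use the following comparison:

$$\bar p\ge0\ \text{ and }\ \bar p\bar p'+\epsilon\bar p\ge-r\ \text{ on }(0,1)\quad\Longrightarrow\quad p\le\bar p.\tag{10}$$

It holds because $(p^2-\bar p^2)'\le-2\epsilon(p-\bar p)$. In particular the orbit is unique.

For existence, Peano's theorem gives a solution of $P'=-r-\epsilon\sqrt{2P_+}$ on $[0,1]$ with $P(0)=0$. It is positive on $(0,1)$, since $-r>0$ there. Then $p=\sqrt{2P}$ defines an orbit leaving the origin, on which $H$ is negative and decreasing. In forward time this orbit stays in a compact subset of $\{\Phi>0\}$, and it tends to $(1,0)$ by LaSalle's principle.

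The exponents at $(1,0)$ solve $\lambda^2+\epsilon\lambda+1=0$. The convergence is therefore exponential, and it is oscillatory if $\epsilon<2$. If $\epsilon\ge2$, the inequality $-r\le1-\Phi$ allows $\bar p=1-\Phi$ in (10). Then $\Phi$ never reaches $1$, and the bore is monotone.

On the rising part,

$$p(\tau)=-\int_0^\infty e^{-\epsilon\sigma}r(\Phi(\tau-\sigma))\,d\sigma.$$

Since $0<-r\le\Phi^n/k$ and $|r'|\le C\Phi^{n-1}$, this formula and its derivative give

$$p\le\Phi^n/(k\epsilon),\qquad |\dot p|\le C\Phi^{2n-1}.$$

Thus $\Phi_s=\Phi^{1-n}p\le\Phi/(k\epsilon)$, which forces $s_0=-\infty$. Also

$$\Phi_{ss}=\Phi^{2-2n}\dot p-(n-1)\Phi^{1-2n}p^2=O(\Phi).$$

This proves (5). For $n\ge2$, the identity $\epsilon p=-r-\dot p$ gives $\Phi_s=\Phi/(k\epsilon)+O(\Phi^2)$, and hence the stated tail.

Finally, $\Theta=\Phi_s/\Phi=p/\Phi^n$ satisfies

$$\dot\Theta=-\epsilon\Theta-n\Phi^{n-1}\Theta^2+(1-\Phi^k)/k.$$

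The right side decreases in both $\Theta>0$ and $\Phi>0$. If $\dot\Theta(\tau_1)>0$ on the rising part, then $\dot\Theta\ge\dot\Theta(\tau_1)$ for all earlier $\tau$, which contradicts $\Theta>0$. So

$$\Theta\text{ is nonincreasing on the rising part.}\tag{11}$$

This gives exponential decay as $s\to-\infty$ for all $n$, and completes the proof. ∎

Thus no soliton, compacton or periodic solution of (4) survives viscosity. The orbits computed in [5] for $n=1$ start at a soliton crest, where $H=0$, whereas $H<0$ on the bore. They are therefore not bounded on the whole line. Among bounded waves there is no separate shock-like class for odd $m$.

## 3. COERCIVITY OF THE DISSIPATION

Let $D=n\phi^{n-1}$. The energy estimate of sec. 4 leads to the form

$$Q(W)=\int\Big[\big(\eta-\tfrac v2D'\big)W'^2-\tfrac12\,(f'(\phi))'\,W^2\Big]d\xi.$$

**Lemma.** *If $\eta\ge\eta_*/2$, there is $c_0>0$ such that*

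$$\eta-vD'\ge c_0,\qquad Q(W)\ge c_0\big(\|W'\|^2+W(0)^2\big)\quad\text{for all }W\in H^1.\tag{12}$$

The position of the origin is immaterial, because

$$W(\xi_1)^2\le2W(\xi_2)^2+2|\xi_1-\xi_2|\,\|W'\|^2.\tag{13}$$

In the scaled variables, $\eta-vD'$ is a positive multiple of $\epsilon+(\Phi^{n-1})_s$. Likewise $Q$ is a positive multiple of

$$\int\big(\alpha W_s^2+\tfrac12\varrho_sW^2\big)ds,\qquad \alpha=\epsilon+\tfrac12(\Phi^{n-1})_s,\quad \varrho=\tfrac mk(\Phi^k-1).\tag{14}$$

**(i) Monotone bores ($\epsilon\ge2$)**

Here $\alpha\ge\epsilon$ and $\varrho_s>0$, so (12) follows from (13).

**(ii) Undular bores ($1\le\epsilon<2$)**

Place $s=\tau=0$ at the first point where $\Phi=1$, and put

$$X=N(\Phi-1),\quad p_0=\dot X(0)>0,\quad \beta=\frac{n-1}N,\quad b=\frac mN=1-\beta,\quad K=\tfrac12bp_0.$$

We show that the rising part gains more than the oscillatory tail can lose. The tail is estimated in one step, a strategy also used, for a different form, in [10].

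(a) *The first crossing.* Let $\theta=(N+n)/(2N)$ and $\bar p=\Phi^n(1-\theta\Phi^k)/k$. Then $\bar p+r=\Phi^N/(2N)$. With $Z=\theta\Phi^k$,

$$(1-Z)(NZ-n)\le(\sqrt N-\sqrt n)^2Z\le\frac{k^2Z}{N+n}.$$

Consequently

$$-\bar p\bar p'=\frac{\Phi^{2n-1}}{k^2}(1-Z)(NZ-n)\le\frac{\Phi^{N+n-1}}{2N}\le\frac{\Phi^N}{2N}.$$

Since $\epsilon\ge1$, (10) applies. As $\bar p(1)=1/(2N)$, we obtain

$$p_0\le\tfrac12,\qquad K\le\tfrac14.\tag{15}$$

(b) *The rising part.* For $s\le0$, (11) gives $\Theta\ge p_0/N$. Therefore $\varrho_s=m\Phi^k\Theta\ge2K\Phi^k$. Also $(\Phi^k)_s\le\varrho_s$ and $\Phi\le1$. Hence

$$KW(0)^2=\int_{-\infty}^0(K\Phi^kW^2)_s\,ds\le\int_{-\infty}^0\big(2K\varrho_sW^2+\tfrac12W_s^2\big)ds.$$

Using $\alpha\ge1$ and (15), we find

$$\int_{-\infty}^0\big(\alpha W_s^2+\tfrac12\varrho_sW^2\big)ds\ge\tfrac12\int_{-\infty}^0W_s^2\,ds+KW(0)^2.\tag{16}$$

(c) *Size of the oscillations.* Write (8) as

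$$\ddot X+\epsilon\dot X+\gamma X=0,\qquad \gamma=\Phi^nS,\quad S=\frac1k\sum_{j=0}^{k-1}\Phi^j,$$

and let $U(X)=\int_0^X\gamma X\,dX$. For $\tau\ge0$ the energy $\frac12\dot X^2+U$ is at most $1/8$.

The function $\gamma$ increases with $X$ and equals $1$ at $X=0$. For $-1\le X\le0$ we have $\gamma\ge(1+X/N)^{N-1}\ge e^X$. Thus $U(1/2)\ge1/8$ and $U(-2/3)\ge1-\frac53e^{-2/3}>1/8$. For $\tau\ge0$ it follows that

$$|\dot X|\le\tfrac12,\qquad -\tfrac23\le X\le\tfrac12,\qquad \Phi\ge\tfrac23,\qquad \gamma\ge\tfrac12.$$

We draw three consequences:

$$U\le\gamma X^2,\qquad |(\Phi^{n-1})_s|=\frac{\beta|\dot X|}\Phi\le\tfrac34\beta,\qquad \frac S\Phi\le\tfrac32.\tag{17}$$

The first follows from $U\le\frac12\max(1,\gamma)X^2$. The last is clear for $\Phi\le1$. For $1\le\Phi\le e^{1/(2k)}$ it follows from $S\le\int_0^1e^{x/2}dx<3/2$. The middle bound proves the first inequality in (12).

(d) *Moments of the tail.* The function $\mathcal L=\frac12(\dot X+\epsilon X)^2+U$ satisfies $\dot{\mathcal L}=-\epsilon\gamma X^2$. Together with the energy identity, this gives

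$$\int_0^\infty\dot X^2d\tau=\int_0^\infty\gamma X^2d\tau=\frac{p_0^2}{2\epsilon}.$$

Since $\int_0^\infty X\dot X\,d\tau=0$, we also have

$$\int_0^\infty\tau\gamma X^2d\tau=\frac1\epsilon\int_0^\infty\mathcal L\,d\tau\le\frac{p_0^2}{2\epsilon^2}\Big(\frac12+\epsilon^2+1\Big)\le\frac5{16}.$$

Now $\varrho=bXS$, so $\varrho^2ds=b^2(S/\Phi)\gamma X^2d\tau$. Moreover $\Phi^{n-1}\le e^{\beta/2}$, so $s\le e^{\beta/2}\tau$. Therefore

$$M_0:=\int_0^\infty\varrho^2ds\le3K^2\le\tfrac34K,\qquad M_1:=\int_0^\infty s\varrho^2ds\le\tfrac{15}{32}\,b^2e^{\beta/2}.$$

Using $(1-\beta)e^{\beta/4}\le1-\frac34\beta$ and (17), we get

$$\inf_{s\ge0}\alpha-\sqrt{M_1}\ge1-\tfrac38\beta-\tfrac7{10}\big(1-\tfrac34\beta\big)\ge\tfrac3{10}.$$

(e) *The tail estimate.* Take norms on $(0,\infty)$. From $|W(s)-W(0)|\le\sqrt s\,\|W_s\|$ we have

$$\|\varrho W\|\le\sqrt{M_0}\,|W(0)|+\sqrt{M_1}\,\|W_s\|.$$

Since $\varrho(0)=0$, integration by parts gives

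$$\begin{aligned}\int_0^\infty\big(\alpha W_s^2+\tfrac12\varrho_sW^2\big)ds&=\int_0^\infty\big(\alpha W_s^2-\varrho WW_s\big)ds\\&\ge\tfrac3{10}\|W_s\|^2-\sqrt{M_0}\,|W(0)|\,\|W_s\|\\&\ge\tfrac1{20}\|W_s\|^2-\tfrac34KW(0)^2.\end{aligned}$$

Adding (16), we see that (14) is at least $\frac1{20}\int_{\mathbb R}W_s^2\,ds+\frac14KW(0)^2$. ∎

## 4. NONLINEAR STABILITY OF THE BORES

From now on $\phi$ means $\phi(x-vt)$. Write

$$\psi=u-\phi=W_x,\qquad h=g(u)-g(\phi),\qquad F=f(u)-f(\phi),\qquad z=\eta\psi+h_t.$$

The integrated form of (2) is

$$W_t+F=z_x.\tag{18}$$

By a *solution* we mean a distributional solution of (18) such that, for every $T$, $u$ is bounded and continuous on $\mathbb R\times[0,T]$ and $W\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$. We measure the distance to the bore by

$$d(t)=\|u-\phi\|+\|g(u)-g(\phi)\|_{H^1}.$$

**Theorem 2.** *Let $m\ge2$, $n\ge1$, $v>1$ and $\eta\ge\eta_*/2$. There are $\varepsilon_0,\kappa_0,c,C>0$ such that, whenever $\|W_0\|_{H^2}\le\varepsilon_0$, there is a global solution with $W(0)=W_0$ and the following properties.*

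1. *For all $t\ge0$, $\ \|W(t)\|+d(t)\le C\|W_0\|_{H^2}$.*
2. *As $t\to\infty$, $d(t)\to0$. Moreover $\|u-\phi\|_\infty\le Cd(t)^{1/n}$.*
3. *If $0<\kappa\le\kappa_0$ and $\int e^{\kappa|x|}(W_0^2+W_0'^2+W_0''^2)\,dx<\infty$, then $d(t)=O(e^{-c\kappa t})$.*
4. *If $n\le2m-1$, and in particular if $n\le3$, it is the only solution with this datum.*

Perturbations of nonzero mass only shift the bore. Suppose $u_0-\phi$ is small in $H^1$ and $x(u_0-\phi)$ is small in $L^2$. Translating $\phi$ by $\phi_-^{-1}\int(u_0-\phi)\,dx$ removes the mass. Hardy's inequality $\|W_0\|\le2\|xW_0'\|$ then gives the hypothesis.

**(i) Regularization**

For $0<\delta\le1$ let

$$g_\delta(u)=(u^2+\delta^2)^{(n-1)/2}u,\qquad\text{so that}\quad g_\delta'(u)\ge\max(|u|,\delta)^{n-1}.$$

We keep the true bore $\phi$, but use $h=g_\delta(u)-g_\delta(\phi)$ in (18). The equation becomes

$$\mathcal A(u)W_t=\eta W_{xx}-F+\big[(g_\delta'(u)-g_\delta'(\phi))\phi_t\big]_x,\qquad \mathcal A(u)=1-\partial_xg_\delta'(u)\partial_x.$$

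The operator $\mathcal A(u):H^2\to L^2$ is invertible. Both it and its inverse depend on $W\in H^2$ in a Lipschitz way on bounded sets. Picard's theorem gives a solution $W\in C^1([0,T);H^2)$, which continues as long as its $H^2$ norm stays bounded. This regularity justifies the calculations below.

For a function $\chi$ put $\chi(u|\phi)=\chi(u)-\chi(\phi)-\chi'(\phi)\psi$. For $\partial=\partial_x$ or $\partial_t$,

$$\partial\,\chi(u|\phi)=(\chi'(u)-\chi'(\phi))\,\partial\psi+\chi'(u|\phi)\,\partial\phi.\tag{19}$$

Assume $|\psi|\le1$. All constants below are independent of $\delta$. We claim that

$$|g_\delta(u|\phi)|+\phi\,|g_\delta'(u|\phi)|\le C\psi^2,\qquad \phi_t\,g_\delta(u|\phi)=-\tfrac v2D'\psi^2+O\big((|\psi|+\delta)\psi^2\big).\tag{20}$$

For $n=1$ this is trivial. For $n\ge2$, the function $g_\delta''(u)$ is homogeneous of degree $n-2$ in $(u,\delta)$ and smooth away from the origin. It is therefore bounded on our range, and its gradient is $O(1/\phi)$ where $|u-\phi|\le\phi/2$. Treating $|\psi|\le\phi/2$ and $|\psi|>\phi/2$ separately, we get

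$$\phi\,|g_\delta''(\phi+\sigma\psi)-g_{\delta'}''(\phi)|\le C(|\psi|+\delta-\delta')$$

for $0\le\sigma\le1$ and $\delta'\in\{0,\delta\}$. Taylor's formula and (5) now give (20).

**(ii) Three energy laws**

(a) Let $G'=g_\delta$. By (19),

$$\psi h_t=\partial_t\big(\psi h-G(u|\phi)\big)+\phi_tg_\delta(u|\phi),$$

and convexity of $G$ gives $0\le\psi h-G(u|\phi)\le C\psi^2$. Put

$$e_0=\tfrac12W^2+\psi h-G(u|\phi),\qquad j_0=\tfrac12f'(\phi)W^2-Wz.$$

Multiplying (18) by $W$ yields

$$\partial_te_0+\partial_xj_0+\eta\psi^2+\phi_tg_\delta(u|\phi)-\tfrac12f'(\phi)_xW^2=-Wf(u|\phi).\tag{21}$$

By (20), the last three terms on the left equal the integrand of $Q$, up to an error $O((|\psi|+\delta)\psi^2)$.

(b) Differentiate (18) in $x$ and multiply by $z$. We use (19) and

$$h_t=g_\delta'(u)\psi_t+(g_\delta'(u)-g_\delta'(\phi))\phi_t.$$

With $e_1=\frac\eta2\psi^2+\phi_tg_\delta(u|\phi)$ and $j_1=z(F-z_x)$, the result is

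$$\partial_te_1+\partial_xj_1+g_\delta'(u)\psi_t^2+z_x^2=Fz_x+\phi_{tt}\,g_\delta(u|\phi)+\phi_t^2\,g_\delta'(u|\phi).$$

Since $z^2\le C(\psi^2+g_\delta'(u)\psi_t^2)$, the bounds (5) and (20) give

$$\partial_te_1+\partial_xj_1+c(z^2+z_x^2)\le C\psi^2.\tag{22}$$

By (12) and (20), $e_1$ is comparable to $\psi^2$ when $|\psi|+\delta$ is small.

(c) Multiply $h_{xt}+\eta\psi_x=z_x$ by $h_x$. We use (19) and

$$h_x=g_\delta'(u)\psi_x+(g_\delta'(u)-g_\delta'(\phi))\phi_x.$$

With $e_2=\frac12h_x^2$ and $j_2=\eta\phi_xg_\delta(u|\phi)$, the result is

$$\partial_te_2+\partial_xj_2+\eta g_\delta'(u)\psi_x^2=h_xz_x+\eta\big[\phi_{xx}\,g_\delta(u|\phi)+\phi_x^2\,g_\delta'(u|\phi)\big].$$

Since $h_x^2\le C(\psi^2+g_\delta'(u)\psi_x^2)$, we get

$$\partial_te_2+\partial_xj_2+ch_x^2\le C(\psi^2+z_x^2).\tag{23}$$

Adding a small multiple of (23) to (22) produces a density $e_*$ comparable to $\psi^2+h_x^2$ and a flux $j_*$. They satisfy

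$$\partial_te_*+\partial_xj_*+c(h_x^2+z^2+z_x^2)\le C\psi^2,\qquad |j_*|\le C\mathcal D,\tag{24}$$

where $\mathcal D=\psi^2+h_x^2+z^2+z_x^2$.

**(iii) Uniform estimates**

Set $e=e_0+\mu e_*$ and $j=j_0+\mu j_*$, with $\mu>0$ small. Then $e$ is comparable to $W^2+\psi^2+h_x^2$. We integrate (21) and $\mu$ times (24) against the bounded weight

$$\rho(\xi)=e^{\kappa\min(|\xi|,L)},\qquad 0\le\kappa\le\kappa_0.$$

Let $W_c$ be the value of $W$ at $\xi=0$, and put $\omega=\delta+\|W\|_\infty+\|\psi\|_\infty$.

We have $\eta-\frac v2D'\ge\eta/2$ and $0\le\rho-1\le\kappa|\xi|e^{\kappa|\xi|}$, and $\phi'$ decays exponentially. So (12) and (13) give, for small $\kappa_0$,

$$\int\rho\Big[\big(\eta-\tfrac v2D'\big)\psi^2-\tfrac12f'(\phi)_xW^2\Big]dx\ge c\int\rho\psi^2dx+cW_c^2.\tag{25}$$

The error terms in (21) and the right side of (24) contribute at most $C(\mu+\omega)\int\rho\psi^2dx$.

Differentiating the weight adds $\int\rho'(j-ve)\,dx$ on the right, where

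$$j-ve=\tfrac12(f'(\phi)-v)W^2-Wz+O(\mathcal D).$$

The factor $f'(\phi)-v$ tends to $k(v-1)$ at $-\infty$ and to $-(v-1)$ at $+\infty$. Outside a fixed interval its sign is thus opposite to that of $\rho'$. We apply (13) inside that interval and Young's inequality to $Wz$. Since $|\rho'|\le\kappa\rho$,

$$\int\rho'(j-ve)\,dx\le-c\int|\rho'|W^2dx+C\kappa\Big(W_c^2+\int\rho\,\mathcal D\,dx\Big).$$

First fix $\mu$ so that (25) absorbs the term $C\mu\int\rho\psi^2dx$. Then take $\kappa_0$ and $\omega_0$ small. As long as $\omega\le\omega_0$, we obtain

$$\frac d{dt}\int\rho e\,dx+c\int\rho\,\mathcal D\,dx+c\int|\rho'|W^2dx\le0,\tag{26}$$

with $c$ independent of $\delta$, $\kappa$ and $L$.

Taking $\kappa=0$ gives

$$\|W\|^2+\|\psi\|^2+\|h\|_{H^1}^2+\int_0^t\!\!\int\mathcal D\,dx\,dt'\le C\|W_0\|_{H^2}^2.\tag{27}$$

The bound $g_\delta'\ge|u|^{n-1}$ implies $|\psi|^n\le C|h|$. Hence (27) yields $\omega\le\delta+C\varepsilon_0^{1/n}$. This is less than $\omega_0/2$ for small $\delta$ and $\varepsilon_0$, so by continuity $\omega\le\omega_0$ persists.

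Moreover $\delta^{n-1}\|\psi_x\|\le C(\|h_x\|+\|\psi\|)$. The regularized solution is therefore global, and (26) and (27) hold for all $t$.

**(iv) Removal of the regularization**

By (27), $W$ and $h$ are bounded in $L^\infty_tH^1_x$. Their time derivatives $z_x-F$ and $z-\eta\psi$ are bounded in $L^2_tL^2_x$. So both families are equicontinuous in $(x,t)$, and they converge locally uniformly along a sequence $\delta\to0$.

Since $g_\delta\to g$ locally uniformly and $g^{-1}$ is continuous, $u$ also converges locally uniformly. The limit is a solution of (18). Weak lower semicontinuity gives assertion 1, and $|\psi|^n\le C|h|$ gives the sup-norm bound in assertion 2.

To prove decay, let $E_\delta=\int e_*\,dx$. By (24), $E_\delta'\le CE_\delta$. Thus, for $t\ge1$,

$$E_\delta(t)\le C\big(R_\delta(t-1)-R_\delta(t)\big),\qquad R_\delta(t)=\int_t^\infty E_\delta\,dt'.$$

The functions $R_\delta$ are nonincreasing, and they are uniformly bounded by (27). By Helly's theorem a subsequence converges pointwise to a bounded nonincreasing function $R$. Consequently

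$$d(t)^2\le C\big(R(t-1)-R(t)\big)\longrightarrow0.$$

For assertion 3, integrate (26) in time and let $L\to\infty$ by monotone convergence. The quantity $I=\int e^{\kappa|\xi|}e\,dx$ is then finite, and

$$I(t_2)+c\kappa\int_{t_1}^{t_2}I\,dt\le I(t_1)\qquad\text{for all }t_1<t_2.$$

So $I(t)\le e^{-c\kappa t}I(0)$, uniformly in $\delta$. This bound passes to the limit.

**(v) Uniqueness**

We integrate in time, as in Oleinik's argument for the porous medium equation [17]. For two solutions with the same datum put

$$Y=W_1-W_2,\qquad w=Y_x,\qquad B=g(u_1)-g(u_2),\qquad Z=\int_0^tw\,dt'.$$

Then

$$Y+Z+a\int_0^t(u_1^m-u_2^m)\,dt'=(\eta Z+B)_x.$$

We have $Bw\ge c(|u_1|+|u_2|)^{n-1}w^2$. If $n-1\le2(m-1)$, boundedness of the solutions gives $(u_1^m-u_2^m)^2\le CBw$. Testing the equation with $Y$, we obtain for $t\le T$

$$\frac\eta2\frac d{dt}\|Z\|^2+\int Bw\,dx\le\frac12\|Z\|^2+C\int_0^t\!\!\int Bw\,dx\,dt'.$$

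Gronwall's inequality, applied to $\frac\eta2\|Z\|^2+\int_0^t\!\int Bw\,dx\,dt'$, shows that $w=0$. This completes the proof of Theorem 2. ∎

## 5. DECAY OF SOLITONS AND COMPACTONS

The same regularization handles localized data, including solitons and compactons of finite $H^1$ norm. Neither smallness nor a restriction on the viscosity is needed. For the classical case $m=2$, $n=1$, see [18].

**Theorem 3.** *For every $\eta>0$ and $u_0\in H^1$, equation (2) has a global bounded continuous distributional solution with datum $u_0$ such that $\|u(t)\|_\infty\to0$.*

*Proof.* Put $y=g_\delta(u)$ and $z=\eta u+y_t$. The regularized equation $u_t+f(u)_x=z_{xx}$ is the ordinary differential equation

$$u_t=\partial_x\mathcal A(u)^{-1}\big(\eta u_x-f(u)\big)$$

in $H^1$. Normalize $G(0)=0$. Multiplication by $y$ gives

$$\frac d{dt}\int\big(G(u)+\tfrac12y_x^2\big)dx+\eta\int g_\delta'(u)u_x^2\,dx=0.$$

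This bounds $\|y_x\|$ and $\int|u|^{n+1}dx$. The first bound makes $y$ uniformly Hölder in $x$, and the second then bounds $\|u\|_\infty$.

Multiplication by $z$ gives

$$\frac\eta2\frac d{dt}\|u\|^2+\int g_\delta'(u)u_t^2\,dx+\|z_x\|^2=-\int f'(u)g_\delta'(u)u_xu_t\,dx.$$

The right side is at most $\frac12\int g_\delta'(u)u_t^2\,dx+C\int g_\delta'(u)u_x^2\,dx$. Thus the solution is global. Uniformly in $\delta$, $y$ is bounded in $L^\infty_tH^1_x$, and $y_x$ and $y_t$ are bounded in $L^2(\mathbb R\times\mathbb R_+)$.

We pass to the limit as in sec. 4(iv). The function $\|y(t)\|_\infty^4$ is uniformly continuous. It is also integrable in time, because $\|y\|_\infty^4\le\|y\|^2\|y_x\|^2$. Hence it tends to zero, and so does $\|u(t)\|_\infty$. ∎

## 6. Conclusion

For every pair $(m,n)$, the bores of (2) are monotone or undular according to the single ratio $\eta/\eta_*$, and they attract nearby data when this ratio is at least $1/2$. Localized pulses do not evolve into bores: the solutions of Theorem 3 decay uniformly.

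The coefficient of $u_x$ plays no role in the proofs. If it is any real number $\lambda$, they hold for $v>\max(\lambda,0)$, with $v-1$ replaced by $v-\lambda$. Consider the equation $U_t+UU_x-U_{xxt}=U_{xx}$ of [12]. Subtracting $U_+$, and using the symmetry $U\mapsto-U(-x,t)$ if necessary, we see that Theorem 2 covers every front with

$$0<|U_-^2-U_+^2|\le4,$$

however large the jump $U_--U_+$. It needs no spectral hypothesis or numerical verification. On the other hand, [12] allows large perturbations and, for bounded jumps, a wider range of $\nu$.

Theorem 2 concerns small perturbations, and we do not claim that the constant $1/2$ is optimal. Stability for $\eta<\eta_*/2$, which includes the parameter values computed in [5], is not settled here. Numerical work on generalized KdV-Burgers fronts [19] suggests that it can fail for large $m$ and small viscosity. Uniqueness for $n>2m-1$ also remains open.
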